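# A short proof of Gaïffas's theorem on uniform estimation from inhomogeneous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaïffas's theorem says that one regression estimator, knowing neither the smoothness nor the design density, attains the optimal spatially varying rate in weighted sup norm, even when the density has zeros. We give a short elementary proof. The estimator bisects $[0,1]$ until, on each cell, some polynomial leaves small residual sums. The analysis uses Taylor's formula, one fact about polynomials and two union bounds, and it covers every doubling design. We also show that the original estimator needs a correction, and that the same argument proves the theorem for the corrected version.

## 1. The theorem

We observe
$$Y_i=f(X_i)+\sigma\xi_i,\qquad 1\le i\le n .$$
The $X_i$ are i.i.d. with unknown density $\mu$ on $[0,1]$. The $\xi_i$ are i.i.d. $N(0,1)$ and independent of the design. We write $\mu(S)=\int_{S\cap[0,1]}\mu$ and $N(S)=\#\{i:X_i\in S\}$.

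Let $\lfloor s\rfloor$ be the largest integer strictly smaller than $s$. The class $H^Q(s,L)$ consists of the functions on $[0,1]$ with $\|f\|_\infty\le Q$ and
$$|f^{(\lfloor s\rfloor)}(x)-f^{(\lfloor s\rfloor)}(y)|\le L|x-y|^{s-\lfloor s\rfloor}.$$
The bandwidth $h_n(x)$ and the rate $r_n(x)$ are defined by
$$r_n(x)=Lh_n(x)^s=\sigma\sqrt{\frac{\log n}{n\,\mu([x-h_n(x),x+h_n(x)])}}. \tag{1}$$
The error of an estimator $\hat f$ is
$$Z(\hat f)=\sup_{x\in[0,1]}\frac{|\hat f(x)-f(x)|}{r_n(x)} .$$

**Assumption D** (Gaïffas). The density $\mu$ is continuous and has finitely many zeros. Near each zero $z$ it equals $|y-z|^{\beta(z)}$, with $\beta(z)\ge0$.

Fix an integer $R\ge0$ and a nondecreasing loss with $0\le w(u)\le A(1+u^b)$. The main result of Gaïffas [1, Theorem 1] is that an estimator depending only on $R$, $b$ and $\sigma$ satisfies
$$\sup_{f\in H^Q(s,L)}\mathbb E\,w(Z(\hat f))=O(1) \tag{2}$$
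for all $s\in(0,R+1]$, all $L,Q>0$, and all $\mu$ satisfying Assumption D. Throughout, [1] means the arXiv version. I make no claim about the details of the journal version.

### The estimator

A *cell* is a dyadic interval $[j2^{-l},(j+1)2^{-l})\subset[0,1]$, with the point $1$ added to the last cell of each level. Put
$$\tau=2\sigma\sqrt{(3b+4)\log n}.$$
A polynomial $p$ of degree at most $R$ *fits* the cell $I$ if
$$\Big|\sum_{X_i\in J}\big(Y_i-p(X_i)\big)\Big|\le\tau\sqrt{N(J)}\qquad\text{for every cell }J\subset I. \tag{3}$$

> **Definition of $\hat f_n$.** Start from $[0,1]$ and bisect every cell that no polynomial fits. On each final cell, use a polynomial that fits it. Clip the result to $[-\sigma n,\sigma n]$.

The procedure stops almost surely, because a constant fits any cell containing at most one design point. The fitting polynomials form a closed convex polyhedron. For measurability, take the one whose coefficient vector has least Euclidean norm.

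Let $3I$ be the set of points of $[0,1]$ at distance at most $|I|$ from $I$. Call $\mu$ *doubling* if, for some $D$,
$$\mu(3I)\le D\,\mu(I)\qquad\text{for every cell }I. \tag{4}$$

**Theorem 1.** *Assumption D implies (4). If (4) holds, then for all $s\in(0,R+1]$, all $L,Q>0$ and all sufficiently large $n$,*
$$\sup_{f\in H^Q(s,L)}\mathbb E\,Z(\hat f_n)^b\le C(R,b,D).$$
*In particular, (2) holds.*

### Previous work and what is new

The proof in [1] is the only one I know that covers this whole range of smoothness and designs. It combines a wavelet expansion, regularised local least squares at about $n$ grid points, and a Lepski-type comparison of windows. It needs limits of empirical design moments, lower bounds on eigenvalues of random Gram matrices, a comparison of random and deterministic bandwidths, and regularity of $r_n$.

Later results cover different ground:

- Schmidt-Hieber and Zamolodtchikov [2] obtain the rate (1) for Lipschitz least squares under a doubling condition. Their bound is in probability, for $s=1$ and a known Lipschitz bound.
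- Xu, Cai and Tan [3] obtain adaptive pointwise bounds for CART. They assume $s\le1$, a density bounded away from zero, and an impurity-decrease condition.
- Chatterjee [4] gives simultaneous pointwise bounds for minmax trend filtering in the sequence model.

Several ingredients below are known. Residual constraints such as (3) go back to Nemirovski [5] and Davies and Kovac [6]. Davies, Kovac and Meise [7] combine them with Taylor expansions to obtain rates for equispaced designs. Fryzlewicz [8] uses them to test whether a polynomial fits an interval. Keeping the largest acceptable window is Lepski's principle [9]; see also [10]. The use of doubling for this problem comes from [2].

The new contribution is the proof in Section 2. It gives (2) with the same classes, rate, losses and prior information as [1], under a weaker design assumption. It uses none of the machinery of [1] listed above. The main simplification is that a polynomial stays close to its extreme value on a subinterval of fixed relative length. One residual sum therefore controls its sup norm, and the design enters only through counts of points.

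Our estimator differs from that of [1], and some change is unavoidable: the estimator as printed there does not satisfy (2) (Proposition 3). Theorem 2 proves (2) for a corrected version of it. Section 4 gives the matching lower bound. Neither Section 3 nor Section 4 is needed for Theorem 1.

## 2. Proof of Theorem 1

### Two elementary facts

**Assumption D implies (4).** Let $z_1,\dots,z_d$ be the zeros of $\mu$, and put $W(y)=\prod_j|y-z_j|^{\beta(z_j)}$. The ratio $\mu/W$ extends to a positive continuous function on $[0,1]$, so it suffices to treat $W$. The case $d=0$ is trivial.

Otherwise, at least half of $I$, by length, consists of points $y$ at distance at least $|I|/(4d)$ from every zero. For such $y$ and any $y'\in3I$,
$$|y'-z_j|\le|y-z_j|+2|I|\le(1+8d)|y-z_j|.$$
Hence $\int_{3I}W\le6(1+8d)^{\sum_j\beta(z_j)}\int_IW$.

**A polynomial is large on a whole piece.** Write $\|q\|_I=\sup_I|q|$. By finite dimensionality and rescaling, there is $\kappa=\kappa(R)$ such that
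$$\|q'\|_I\le\kappa\|q\|_I/|I|\qquad\text{whenever }\deg q\le R. \tag{5}$$
Fix an integer $\ell\ge0$ with $2^\ell\ge2\kappa$. Call the $2^\ell$ subcells of $I$ of length $2^{-\ell}|I|$ its *pieces*. Take a piece whose closure contains a maximiser of $|q|$ on $\bar I$. The mean value theorem shows that
$$\text{one of }q,\,-q\text{ is at least }\tfrac12\|q\|_I\text{ throughout this piece.} \tag{6}$$

### Step 1. A deterministic partition

The parent $I'$ of a cell $I$ lies in $3I$, so $\mu(I)\ge\mu(I')/D$. In particular every cell has positive mass. Put
$$m(I)=n\mu(3I),\qquad v(I)=\sigma\sqrt{\frac{\log n}{m(I)}},$$
and call $I$ *small* if $L|I|^s\le v(I)$.

Since $m(I)\le n$, all sufficiently short cells are small. The maximal small cells therefore form a finite partition $\Pi$ of $[0,1]$. Any fixed cell ceases to be small as $n\to\infty$, so the mesh of $\Pi$ tends to zero.

Let $n$ be large and $I\in\Pi$. The parent $I'$ is not small, and $\mu(3I')\le D\mu(I')\le D\mu(3I)$. Thus
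$$v(I)\le\sqrt D\,v(I')\le2^s\sqrt D\,L|I|^s. \tag{7}$$
Consequently $\min_{I\in\Pi}m(I)/\log n\to\infty$. For large $n$, each cell of $\Pi$ then has mass at least $1/n$, so $\#\Pi\le n$. Moreover,
$$v(I)\le2^s\sqrt D\,r_n(x)\qquad\text{for }x\in I\in\Pi. \tag{8}$$
If $h_n(x)\ge|I|$, this follows from (7). Otherwise the interval in (1) has mass at most $\mu(3I)$, and $v(I)\le r_n(x)$.

### Step 2. Two union bounds

Put $c=\frac12D^{-\ell-1}$. Let $E$ be the event that
$$\Big|\sigma\sum_{X_i\in J}\xi_i\Big|\le\frac\tau2\sqrt{N(J)}\quad\text{for every cell }J, \tag{9}$$
and
$$N(3I)\le2m(I),\quad N(J)\ge c\,m(I)\quad\text{for every }I\in\Pi\text{ and every piece }J\text{ of }I. \tag{10}$$

Given the design, intervals pick out at most $n^2$ nonempty sets of design points. By the Gaussian tail bound, (9) fails with probability at most $2n^2n^{-(3b+4)/2}=2n^{-3b/2}$.

The counts in (10) are binomial. The first has mean $m(I)$, and the second has mean at least $2c\,m(I)$. By Chernoff's bound, a binomial variable of mean $\lambda$ exceeds $2\lambda$ with probability at most $e^{-\lambda/8}$, and the same bound holds for falling below $\lambda/2$. So (10) fails with probability at most
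$$(2^\ell+1)\,n\exp\big(-\tfrac c4\min_{I\in\Pi}m(I)\big).$$
By Step 1 this decays faster than any power of $n$. Hence $\mathbb P(E^c)\le3n^{-3b/2}$ for large $n$.

### Step 3. The error on $E$

Let $x\in I\in\Pi$, and let $p$ be the Taylor polynomial of $f$ at $x$ of degree $\lfloor s\rfloor\le R$. On $I$ we have $|f-p|\le L|I|^s\le v(I)$. For any cell $J\subset I$, (10) gives
$$\Big|\sum_{X_i\in J}(f-p)(X_i)\Big|\le v(I)\sqrt{2m(I)}\sqrt{N(J)}\le\frac\tau2\sqrt{N(J)}.$$
Together with (9), this shows that $p$ fits $I$.

The bisection therefore stops at $I$ or at an ancestor of $I$. In either case, the polynomial $\hat p$ used at $x$ also fits $I$. Apply (6) to $q=\hat p-p$, and let $J$ be the resulting piece. Since both polynomials satisfy (3),
$$\tfrac12N(J)\|q\|_I\le\Big|\sum_{X_i\in J}q(X_i)\Big|\le2\tau\sqrt{N(J)}.$$
Now $p(x)=f(x)$, so (10) and (8) give
$$|\hat p(x)-f(x)|\le\|q\|_I\le\frac{4\tau}{\sqrt{c\,m(I)}}\le C_0\,r_n(x),\qquad C_0=2^{R+4}\sqrt{(3b+4)D/c}.$$

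### Step 4. The expectation

Take $n\ge\max(3,Q/\sigma)$. Clipping cannot then increase the error, so $Z(\hat f_n)\le C_0$ on $E$. We always have $|\hat f_n-f|\le2\sigma n$ and $r_n\ge\sigma n^{-1/2}$, so $Z(\hat f_n)\le2n^{3/2}$. Therefore, for large $n$ and uniformly in $f$,
$$\mathbb E\,Z(\hat f_n)^b\le C_0^b+(2n^{3/2})^b\,\mathbb P(E^c)\le C_0^b+3\cdot2^b .\qquad\blacksquare$$

## 3. The original estimator

We recall the construction of [1, Section 3]. Let $M$ be the power of two in $(n/2,n]$, and put $x_k=k/M$ for $0\le k<M$. The *windows* at $x=x_k$ are the intervals $[x-|X_i-x|,\,x+|X_i-x|]$. For a window $\delta$, put
$$\langle g,g'\rangle_\delta=\frac1{N(\delta)}\sum_{X_i\in\delta}g(X_i)g'(X_i),\qquad |g|_\delta^2=\langle g,g\rangle_\delta .$$
Let $G_\delta$ be the Gram matrix of $\varphi_j(t)=(t-x)^j$, $0\le j\le R$. The polynomial $p_\delta=\sum_j\theta_j\varphi_j$ is defined by
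$$(G_\delta+\rho\,\mathrm{Id})\theta=(\langle Y,\varphi_j\rangle_\delta)_j .$$
The ridge term is $\rho=N(\delta)^{-1/2}$ if $\lambda_{\min}(G_\delta)\le N(\delta)^{-1/2}$, and $\rho=0$ otherwise.

A window $\delta$ is *accepted* if, for all windows $\delta'\subset\delta$ and all $j$,
$$\frac{|\langle p_{\delta'}-p_\delta,\varphi_j\rangle_{\delta'}|}{|\varphi_j|_{\delta'}}\le\sigma\sqrt{\frac{\log n}{N(\delta)}}+K\sigma\sqrt{\frac{\log N(\delta)}{N(\delta')}}. \tag{11}$$
The constant $K$ prescribed in [1] exceeds $\sqrt{8(b+1)}$. With $\hat\delta$ the largest accepted window, the estimator is
$$\hat f^{G}=\sum_k\hat a_k\psi_k,\qquad\hat a_k=p_{\hat\delta}(x_k),\qquad\psi_k=\phi(M\cdot-k).$$
Here $\phi$ is a compactly supported scaling function with $\int\phi=1$ and vanishing moments of orders $1,\dots,R$, such as a Coiflet.

The $\psi_k$ must be adapted at the endpoints, or even constants are not reproduced. For the upper bound we assume only that they are uniformly bounded, vanish outside an $O(1/n)$ neighbourhood of $x_k$, and sum to $1$ on $[0,1]$.

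### 3.1. The theorem for a corrected version

We make three changes:

1. Set $\rho=0$, so that $p_\delta$ is a least squares polynomial, say the one of least coefficient norm.
2. Clip $\hat a_k$ to $[-\sigma n,\sigma n]$. This replaces the ridge as protection against rare events.
3. Replace $\log N(\delta)$ by $\log n$ in (11). This pays for a union bound over the grid.

**Theorem 2.** *Under Assumption D, the corrected $\hat f^G$ satisfies (2) for all $s\in(0,R+1]$ and all $L,Q>0$.*

*Proof.* Run Steps 1 and 2 with $2L$ in place of $L$, which at most doubles $r_n$. Condition on a design satisfying (10).

Let $x=x_k\in I\in\Pi$, and let $\delta$ be the smallest window containing all design points of $I$. Its half-width is at most $|I|$, so $c\,m(I)\le N(\delta)\le2m(I)$. The Taylor polynomial $p$ at $x$ satisfies $|f-p|\le v(I)/2$ on $\delta\cap[0,1]$.

*The window $\delta$ is accepted.* Identify functions with their vectors of values at the design points of $\delta$. Let $P$ be the orthogonal projection onto polynomials of degree at most $R$. For $\delta'\subset\delta$ and $j\le R$, let $u$ be the Euclidean unit vector proportional to $\varphi_j\mathbf 1_{\delta'}$.

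Over all $k$, $\delta'$ and $j$, there are $O(n^2)$ variables $u\cdot\xi$ and $u\cdot(1-P)\xi$. Each is centred Gaussian with variance at most one. Outside an event of probability $O(n^{-3b/2})$, all have modulus at most $\sqrt{(3b+4)\log n}$.

By the normal equations on $\delta'$, the left side of (11) multiplied by $\sqrt{N(\delta')}$ equals
$$|u\cdot(1-P)(f-p+\sigma\xi)|\le\big(2^{-1/2}+\sqrt{3b+4}\,\big)\sigma\sqrt{\log n}\le K\sigma\sqrt{\log n}.$$
So $\delta$ is accepted, and $\hat\delta\supset\delta$.

*The error at $x_k$.* Test (11) for the pair $(\hat\delta,\delta)$ gives $|\langle Y-p_{\hat\delta},\varphi_j\rangle_\delta|\lesssim v(I)|I|^j$. The bias and noise bounds give the same estimate for $|\langle Y-p,\varphi_j\rangle_\delta|$. It therefore holds for $|\langle q,\varphi_j\rangle_\delta|$, where
$$q=p_{\hat\delta}-p=\sum_j\gamma_j\varphi_j .$$
Iterating (5) gives $|\gamma_j||I|^j\lesssim\|q\|_I$. With (6) and (10),
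$$\frac c8\|q\|_I^2\le|q|_\delta^2=\sum_j\gamma_j\langle q,\varphi_j\rangle_\delta\lesssim v(I)\|q\|_I .$$
By (8), $|\hat a_k-f(x_k)|\lesssim r_n(x_k)$ for every $k$.

*Between grid points.* Suppose $\psi_k(y)\ne0$, so that $|y-x_k|\lesssim1/n$. Definition (1) gives $h_n(x_k)\le h_n(y)+|y-x_k|$. Since $\mu$ is bounded, it also gives $h_n(y)\gtrsim n^{-1/(2s+1)}$. Hence
$$r_n(x_k)\lesssim r_n(y),\qquad|f(x_k)-f(y)|\lesssim n^{-\min(s,1)}\lesssim r_n(y).$$
For $s>1$ we used $\|f'\|_\infty\le\kappa(Q+L)$, which is (5) applied to Taylor polynomials on $[0,1]$.

Summing over the $O(1)$ relevant indices $k$ gives $Z(\hat f^G)=O(1)$ outside an event of probability $O(n^{-3b/2})$. Since $Z(\hat f^G)=O(n^{3/2})$ always, we conclude as in Step 4. $\blacksquare$

### 3.2. Why a correction is needed

The construction of the event $\mathrm S_n$ in [1] asserts that $\lambda_{\min}(G_\delta)\gtrsim1$ at the oracle window. But the monomials are not rescaled, so $\lambda_{\min}(G_\delta)\le|\delta|^{2R}$. The ridge can thus be active on large windows, and this affects the result itself.

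**Proposition 3.** *Let $R=1$, $s=2$, $\sigma=L=Q=1$ and $\mu\equiv1$, and let $\phi$ be an orthonormal Coiflet. For any $K$ and any $b>0$, the uncorrected estimator has $\sup_{f\in H^1(2,1)}\mathbb E\,Z(\hat f^G)^b\to\infty$.*

*Proof.* Work at the grid point $x_k=1/2$. Take $f(t)=t-\frac12+a$ with $a\in\{0,n^{-7/18}\}$. For a window $\delta$ of half-width $h$, write $m_j=\langle1,(\cdot-\frac12)^j\rangle_\delta$ and $e_j=\langle\xi,\varphi_j\rangle_\delta$. Put $\varepsilon=n^{-3/8}\sqrt{\log n}$.

With probability tending to one, all windows with $h\ge n^{-1/4}$ satisfy
$$N(\delta)\asymp nh,\qquad m_2\asymp h^2,\qquad|e_0|\lesssim\varepsilon,\qquad|m_1|+|e_1|\lesssim h\varepsilon=o(h^2).$$
The first two estimates hold because the empirical distribution function of the $|X_i-\frac12|$ has uniform error $O_P(n^{-1/2})$. For the others, condition on these distances and apply the Hoeffding and Gaussian tail bounds to the $n$ windows.

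The equations for $p_\delta$ are
$$(1+\rho)\theta_0+m_1\theta_1=a+m_1+e_0,\qquad m_1\theta_0+(m_2+\rho)\theta_1=am_1+m_2+e_1 .$$
Eliminating $\theta_0$ gives, uniformly over these windows,
$$\theta_1=(1+o(1))\frac{m_2}{m_2+\rho},\qquad\theta_0=O(1).$$

Take a window $\delta'$ with half-width in $[n^{-1/4},2n^{-1/4}]$; one exists with probability tending to one. There $\lambda_{\min}\le m_2\asymp n^{-1/2}$, so $\rho\asymp n^{-3/8}$ and $\theta_1\asymp n^{-1/8}$. On any window $\delta$ with $h>n^{-2/9}$, we instead have $\rho/m_2\lesssim n^{1/18}$, so $\theta_1\gtrsim n^{-1/18}$.

For this pair and $j=1$, the left side of (11) is at least $c'n^{-1/18-1/4}-O(\varepsilon)$ for some $c'>0$. The right side is $O(\varepsilon)$. Since $\frac1{18}+\frac14<\frac38$, every such $\delta$ is rejected.

Thus, with probability tending to one under both values of $a$, the value $\hat a_k$ equals the output of the same rule restricted to windows with $h\le n^{-2/9}$. That output uses only observations within $n^{-2/9}$ of $\frac12$. The Kullback–Leibler divergence between the two laws of those observations is
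$$n\cdot2n^{-2/9}\cdot\tfrac12n^{-7/9}=1 .$$
The Bretagnolle–Huber inequality [11, Chapter 2] states that $P(S)+P'(S^c)\ge\frac12e^{-\mathrm{KL}(P,P')}$ for every event $S$. So, for one of the two values of $a$,
$$\mathbb P\big(|\hat a_k-a|\ge\tfrac12n^{-7/18}\big)\ge\frac1{4e}-o(1).$$

Orthonormality and the moment conditions give
$$|\hat a_k-a|=\Big|M\int(\hat f^G-f)\psi_k\Big|\le\|\phi\|_1\|\hat f^G-f\|_\infty .$$
Here $r_n\asymp(\log n/n)^{2/5}$. Hence $Z(\hat f^G)\gtrsim n^{1/90}(\log n)^{-2/5}$ with probability bounded away from zero. $\blacksquare$

## 4. The matching lower bound

For completeness we prove the companion result [1, Theorem 2]. The method is the standard second moment argument for a mixture of alternatives (see [11, Chapter 2]), and I claim no novelty for it.

**Theorem 4.** *Suppose $\mu(I)\gtrsim|I|^{\beta+1}$ for all intervals $I\subset[0,1]$. Let $I_n\subset[0,1]$ be intervals with $|I_n|\asymp n^{-\alpha}$, where $0<\alpha<1/(1+2s+\beta)$. Then there is $a>0$ such that*
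$$\inf_{\hat f}\sup_{f\in H^Q(s,L)}\mathbb P\Big(\sup_{x\in I_n}\frac{|\hat f(x)-f(x)|}{r_n(x)}\ge\frac a2\Big)\ge\frac12-o(1).$$
*The minimax risk on $I_n$ is therefore at least $(\frac12-o(1))\,w(a/2)$.*

*Proof.* By (1), $H:=\sup h_n\lesssim(\log n/n)^{1/(1+2s+\beta)}$. So, for some $\eta>0$ and large $n$, the interval $I_n$ contains $T\ge n^\eta$ points $y_j$ more than $2H$ apart.

Fix a smooth $g$ supported in $[-1,1]$ with $0\le g\le g(0)=1$, and put
$$f_j=a\,r_n(y_j)\,g\big((\cdot-y_j)/h_n(y_j)\big).$$
Choose $a$ so small that $2a^2<\eta$ and $ag$ has $s$-Hölder constant at most one. For large $n$, the $f_j$ lie in $H^Q(s,L)$, are bounded by $\sigma$, and have disjoint supports. By (1), $\int f_j^2\mu\le a^2\sigma^2(\log n)/n$.

Let $\Lambda_j$ be the likelihood ratio of $f_j$ against $f=0$. Then
$$\mathbb E_0\Lambda_j\Lambda_l=\Big(\int e^{f_jf_l/\sigma^2}\mu\Big)^n .$$
This equals $1$ for $j\ne l$. For $j=l$ it is at most $n^{2a^2}$, because $e^u\le1+2u$ on $[0,1]$. The average of the $\Lambda_j$ thus has variance at most $n^{2a^2-\eta}\to0$, so $T^{-1}\sum_j\mathbb P_{f_j}-\mathbb P_0\to0$ in total variation.

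Let $S$ be the event that $|\hat f(y_j)|<a\,r_n(y_j)/2$ for all $j$. The weighted error is at least $a/2$ on $S^c$ when $f=0$, and on $S$ when $f=f_j$. Since $\mathbb P_0(S^c)+T^{-1}\sum_j\mathbb P_{f_j}(S)\to1$ uniformly in $\hat f$, the claim follows. $\blacksquare$
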